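# Barrier crossing in a two-state system: Exact activation barriers under bias and stochastic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-noise escape time of the infinite two-dimensional kinetic Ising model at low temperature $T$, driven by a bias $H$ and a spatially uniform Gaussian field of variance $2D$. Simulations of this model have been fitted by $\langle\tau\rangle=\tau_0\exp[\Delta V/(D+D_1)]$, with free parameters. We prove that $D\ln\langle\tau\rangle$ converges as $D\to0$ and compute the limit. For $H\le0$ it equals $(4-H)^2/4$ whenever $T\ln(1/D)\to0$. For $0<H<4$ and fixed $0<T/D\le1/2$ it is strictly smaller than $(4-H)^2/4$, and we give it in closed form. The fitted law is recovered to first order in $T/D$, with $\Delta V=(4-H)^2/4$ and, for weak positive bias, $D_1=4T/(4-H)$. The barrier jumps at $H=0$, so the exponent measuring directional selectivity stays positive as the bias tends to zero.

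## I. Introduction

A fluctuating external field can push a system over a barrier while its surroundings stay cold [1]. To use this for controlling a reaction, one must know how the crossing time depends on the noise, the temperature and any steady bias. For a single overdamped coordinate, Kramers' theory gives the answer. An extended system is harder, because the same noise acts on many competing droplets at once.

The kinetic Ising model is the standard setting for this problem. Uniform fields that vary randomly in time have been studied by simulation and mean-field theory [2–4]. Oliver-Bonafoux, Toral and Chakrabarti considered Gaussian fields, first without bias [4] and then with it [5]. They found escape times that hardly depend on the system size and fitted them by

$$\langle\tau\rangle=\tau_0\exp\frac{\Delta V}{D+D_1}.\tag{1}$$

They present Eq. (1) as a heuristic with effective parameters, and leave open whether $\langle\tau\rangle$ diverges at a positive threshold $D_0(T)$.

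For a static field there is a rigorous theory. Dehghanpour and Schonmann [6] obtained the low-temperature escape exponent on the infinite square lattice by balancing nucleation against growth, building on the growth speeds of Kesten and Schonmann [7]. Cerf and Manzo extended the result to higher dimensions [8], and Schonmann and Shlosman treated weak fields at all subcritical temperatures [9]. We borrow from Ref. [6] this balance and the use of space-time clusters, and from Aizenman and Lebowitz [10] the merging of rectangles. The field thresholds $0$, $2$ and $4$ for the elementary flips of the driven model appear in Ref. [3].

In the present work we obtain the exact escape exponent for the randomly driven model, which to our knowledge has not been done before. The static theory does not apply, for two reasons. Nucleation comes in bursts common to the whole lattice. Also, for weak bias, negative fluctuations destroy every droplet of bounded size, so the critical size diverges as $D\to0$. All results are analytical.

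Section II defines the model and sets up two tools. Section III A treats zero or adverse bias. Section III B states the result for a favorable bias and its consequences, and Secs. III C and III D prove it. Section IV concludes.

## II. Model and coupling scheme

Spins $s_x=\pm1$ occupy the square lattice, and the coupling and Boltzmann's constant are set to one. During the $n$th Monte Carlo step all spins feel the field $h_n=H+\xi_n$, where the $\xi_n$ are independent centered Gaussians of variance $2D$. An updated spin with $j$ plus neighbors becomes plus with probability

$$p(2j-4+h_n),\qquad p(y)=\frac1{1+e^{-2y/T}}.\tag{2}$$

On the $L\times L$ torus, a step consists of $N=L^2$ updates at random sites. Starting from all minus, $\tau_L$ is the first step at whose end the magnetization is nonnegative.

On the infinite lattice each site has a rate-one Poisson clock, and step $n$ is the interval $(n-1,n]$. Each ring carries a uniform mark $u\in[0,1]$ and sets the spin to plus exactly when $u<p(2j-4+h_n)$. This construction is monotone in the initial state, the boundary spins and the fields. Starting from all minus, let

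$$M_n=\mathbb E[s_0(n)\mid h_1,h_2,\dots],\qquad \tau=\min\{n:M_n\ge0\}.$$

An elementary observation shows that $\tau$ is the thermodynamic limit of $\tau_L$.

**Proposition 1.** For all $D,T>0$ and all $H$,

$$\lim_{L\to\infty}\langle\tau_L\rangle=\langle\tau\rangle\le\frac1{\mathbb P(h_1\ge4+T)}.\tag{3}$$

At $T=0$, $\langle\tau\rangle=1/\mathbb P(h_1>4)$.

*Proof.* After a step with $h_n\ge4+T$, the expected fraction of plus spins is at least $(1-e^{-1})p(T)>5/9$, whatever the previous state. Hence $M_n>0$, and on the torus the magnetization is nonnegative with probability at least $1/9$. This gives the inequality, and a geometric tail for $\tau_L$ uniformly in $L$.

The $N$-update rule is the Poisson rule with the field switched at the $nN$-th ring, which occurs at time $n+O(N^{-1/2})$. A spin at time $n$ depends on finitely many rings, so for fixed fields the magnetization converges to $M_n$ in probability. Since $M_n$ is strictly increasing in $h_n$, it is almost surely nonzero. Thus $\tau_L\to\tau$ in law, and the means converge.

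At $T=0$ nothing flips until $h_n>4$, and that step gives $M_n=1-2/e>0$. ∎

The line $D_0(T)$ of Ref. [5] therefore marks no divergence. The remaining question is how $\langle\tau\rangle$ grows as $D\to0$.

**Conventions.** Put

$$K=1/D,\qquad \lambda=K/\ln K,\qquad I(h)=(h-H)^2/4.$$

The probability that $h_n$ lies beyond a level $c\ne H$ is $e^{-KI(c)+o(K)}$, and it is also $o(e^{-KI(c)})$. We write $X\lesssim Y$ for $X\le Ye^{o(K)}$. An event is *negligible* if its probability decays faster than every exponential in $K$. Our bounds are uniform in position and time, so we freely take unions of $e^{O(K)}$ negligible events.

Distances use the maximum norm unless stated otherwise, and integer parts are omitted. The *semiperimeter* of a rectangle is its number of rows plus its number of columns. A rectangle is *full* if all its spins are plus.

A *chronological path* is a self-avoiding nearest-neighbor path whose sites ring at increasing times. During a time $t$,

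$$\mathbb P(\text{a chronological path of }j\text{ sites starts at }x)\le(4t)^j/j!.\tag{4}$$

In particular, a path of $Kt$ sites in $t\ge1$ steps is negligible.

**Lemma 1.** Fix $k$, one step, and a region $\Gamma$ of $e^{o(K)}$ sites. Let $Z_k$ be the largest total number of sites in $k$ disjoint chronological paths in $\Gamma$, and let $\nu$ be the number of rings in $\Gamma$. Then $\mathbb E[(1+\nu)\lambda^{Z_k}]=e^{o(K)}$.

*Proof.* Summing Eq. (4) over the starting points and lengths gives $\mathbb P(Z_k\ge j)\le|\Gamma|^k(4k)^j/j!$. Hence $\mathbb E\lambda^{Z_k}\le|\Gamma|^ke^{4k\lambda}$. Adding one ring raises $Z_k$ to at most $Z_{k+1}+1$, so the Mecke formula for Poisson processes gives $\mathbb E[\nu\lambda^{Z_k}]\le|\Gamma|\lambda\,\mathbb E\lambda^{Z_{k+1}}$. ∎

Since $\lambda^{x\lambda}=e^{xK+o(K)}$, paths of total length $x\lambda$ have probability $\lesssim e^{-xK}$.

Connect two plus points of space-time if they are neighbors at the same time, or lie on one site that stays plus in between. The components are called *clusters*, and their diameters are measured in space. The next lemma adapts an argument of Ref. [6].

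**Lemma 2.** Let $t_*,\ell\le e^{O(K)}$ with $\ell\to\infty$, and fix the fields. Run the dynamics in a box of side $\ell$ with minus boundary. Suppose that, outside a negligible event, up to time $t_*$ it has no cluster of diameter above $\ell/10$ and never more than $\ell^2/100$ plus spins. Then $\tau>t_*$ for large $K$.

*Proof.* By Eq. (4) we may replace the lattice by a box of radius $\ell+Kt_*$ with minus boundary. We may also assume the hypothesis for every box of side $\ell$ that meets it.

When a ring leaves a site plus, all plus neighbors of that site belong to its cluster. By induction over the rings, a cluster contained in a box is therefore also plus in the process of that box. When a cluster first has diameter above $\ell/10$, its diameter is at most $\ell/5+2$. It then fits in a box, contrary to the hypothesis.

So there is no such cluster, and every plus spin in the central square of side $\ell/2$ of a box is plus in the process of that box. Translation invariance gives $(1+M_n)/2\le1/25+o(1)$ for all $n\le t_*$. ∎

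By Markov's inequality, an event that is negligible after averaging over the fields is also negligible conditionally on them, for a set of fields of probability tending to one.

## III. Results

### A. Results in the absence of a favorable bias

**Theorem 1.** Fix $H\le0$. If $D\to0$ and $T\ln(1/D)\to0$, then

$$D\ln\langle\tau\rangle\to\frac{(4-H)^2}{4}.\tag{5}$$

The temperature may be much larger than $D$ here, yet it leaves the barrier unchanged.

*Proof.* Proposition 1 gives the upper bound and the case $T=0$. For the lower bound, fix $\epsilon\in(0,1)$ and put $t_*=e^{KI(4-\epsilon)}$. With probability tending to one, $h_n\le4-\epsilon$ for all $n\le t_*$, so we may truncate the fields at that level.

Call a ring *rare* if $u<e^{-2\epsilon/T}$. This probability is smaller than every power of $1/K$. Call a step *strong* if $h_n>1$, which has probability at most $e^{-K/4}$. A ring that is not rare needs at least one plus neighbor to give plus, and at least two if the step is not strong. We work in a box of side $\ell=K^4$ with minus boundary.

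*The box empties frequently.* Without rare rings and strong steps, the process is dominated by the following one, started from a full box. A ring gives minus if $j\le1$ and plus if $j\ge3$. If $j=2$, it gives plus exactly when $u<p(\xi_n)$.

In this process an empty top row stays empty. Let $X$ be the position of the rightmost plus spin in the highest nonempty row. It increases, by one, only when the site to its right rings with $u<p(\xi_n)$. It decreases whenever its own site rings with $u\ge p(\xi_n)$. Until the row empties, its displacement is therefore at most that of a walk with jump rates $p(\xi_n)$ and $p(-\xi_n)$.

The increments of this walk over successive steps are independent, identically distributed and symmetric. They have variance at least one and uniformly bounded third moments. By the Berry–Esseen theorem, $\ell^2$ steps empty the row with probability at least $1/10$. By Markov's inequality, $40\ell^3$ steps empty the box with probability at least $3/4$.

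A rare ring or a strong step occurs in such a stretch with probability $o(1)$. So each stretch empties the true box, from any state, with probability at least $1/2$. Outside a negligible event, the box is then empty at some time in every window of $40K^2\ell^3$ steps.

*Little grows in between.* Outside a negligible event, any two consecutive windows contain at most $K$ rare rings and at most $K$ strong steps, and no step contains a chronological path of $K$ sites.

Cover the sites that have been plus since the box was last empty by rectangles, as follows. At the start of each step, add a unit square for each rare ring of that step. If the step is strong, enlarge every rectangle by $K$ on each side. Then repeatedly replace two rectangles within graph distance two by their bounding rectangle, which does not increase the total semiperimeter [10].

No site outside the rectangles has two neighbors inside them, so the covering persists. There are at most $K$ rectangles, of total semiperimeter at most $2K+4K^3=o(\ell)$. Lemma 2 gives $\mathbb P(\tau>t_*)\to1$. Finally let $\epsilon\to0$. ∎

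### B. Effect of a steady bias field

Write $x_+=\max(x,0)$. For $0<H<4$ and $\theta>0$, put $\rho=(1-H)_+$, and let $v,V\ge0$ solve

$$2\sqrt v+\frac\theta2\,v=(2-H)_+,\qquad 2\sqrt V+\theta\,(V-v-\rho)=4-H.\tag{6}$$

Explicitly, with $U=4-H+\theta(v+\rho)$,

$$\sqrt v=\frac{(2-H)_+}{1+\sqrt{1+\theta(2-H)_+/2}},\qquad \sqrt V=\frac{U}{1+\sqrt{1+\theta U}}.\tag{7}$$

**Theorem 2.** Fix $0<H<4$ and $0<\theta\le1/2$, and let $T=\theta D$. As $D\to0$,

$$D\ln\langle\tau\rangle\to V,$$

and $D\ln\tau\to V$ in probability.

The mechanism behind Eq. (6) has three parts.

- **Nucleation.** The largest field seen in a time $e^{aK}$ is about $H+2\sqrt a$. It flips a density $e^{-q(a)K}$ of spins, where $q(a)=2(4-H-2\sqrt a)/\theta$.
- **Survival.** A droplet gains a row at rate about $e^{-gK}$, where $g=(2-H)_+^2/4$. A negative field removes a row of $x\lambda$ spins at rate about $e^{-[I(0)+x]K}$. The critical side is thus $\rho\lambda$, because $\rho=[g-I(0)]_+$. Reaching it during the initial burst costs a factor $e^{-2\rho K}$.
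- **Growth.** A large droplet advances by one layer in a time $e^{vK}$.

Surviving droplets are a distance $e^{(q/2+\rho)K}$ apart. Equating the waiting time for the burst with the time needed to cover this distance gives

$$V=q(V)/2+\rho+v,\tag{8}$$

which is the second equation in (6). As in the frozen phase of the random energy model [11], the largest fluctuation dominates. Using the noise-averaged nucleation rate would give the wrong exponent.

**The fitted law.** Expanding Eq. (6) gives

$$\frac VD=\frac{\Delta V}{D+D_1}\,[1+O(\theta^2)],\qquad \Delta V=\frac{(4-H)^2}4,$$

with

$$D_1=\begin{cases}4T/(4-H),&0<H\le1,\\ 2(3-H)T/(4-H),&1\le H\le2,\\ (4-H)T/2,&2\le H<4.\end{cases}\tag{9}$$

So Eq. (1) is the first-order form of the exact barrier. For $H\le0$, Theorem 1 gives $D_1=0$, whereas $D_1\to T$ as $H\downarrow0$. At this order, thermal fluctuations add to the external noise only when a favorable bias protects the droplets they create.

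**Speed and backflow.** Let $\tau_{\rm back}$ be the escape time from the all-plus state. By spin-flip symmetry it obeys Theorem 1 with bias $-H$, so

$$D\ln\frac{\langle\tau_{\rm back}\rangle}{\langle\tau\rangle}\to\frac{(4+H)^2}4-V.\tag{10}$$

At $T=0$ the corresponding limit is $4H$, which vanishes with the bias. For $\theta>0$, the right side of Eq. (10) tends to $4\theta+O(\theta^2)$ as $H\downarrow0$. At $\theta=1/2$ its limit is about $1.06$. A small temperature thus speeds up the forward crossing without changing the backward barrier.

**Preliminaries to the proof.** We need

$$v\le g<1,\qquad V-v>\max(2\rho,g),\qquad 2<H+2\sqrt V<4.\tag{11}$$

The first statement is immediate, and so is the second when $H\ge2$. Suppose the second fails for some $H<2$. Then $V-v-\rho\le1$, so Eq. (6) gives $H+2\sqrt V\ge7/2$. Hence

$$V-v\ge I(7/2)-I(2)=3(11-4H)/16.$$

This exceeds both $2\rho$ and $g$, a contradiction. The third statement now follows from Eq. (6) and $0<V-v-\rho<4$.

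The function $I(h)-2h/\theta$ decreases for $h\le4$, and $p(y)\le e^{2y/T}$. Therefore, for $H\le c\le c'\le4$,

$$\mathbb E[p(h_1-c');\,h_1\le c]\lesssim e^{-K[I(c)+2(c'-c)/\theta]}.\tag{12}$$

Put $c_1=H+2\sqrt v$. For $H<2$, Eq. (6) says that $2(2-c_1)/\theta=v$.

### C. Barrier escape times: lower bound

Fix $a<V$ close enough to $V$ that $a-v>2\rho$. Put $c=H+2\sqrt a$, $q=q(a)$ and $t_*=e^{aK}$. By Eq. (8), $q>2(a-v-\rho)>2\rho$. Choose $\epsilon>0$, smaller than $v$ if $v>0$, such that

$$2(a-v+3\epsilon)<q+2\rho-\epsilon.\tag{13}$$

We show that $\mathbb P(\tau>t_*)\to1$.

A *seed* is a ring with $u<p(h_n-4)$ in a step $n\le t_*$ with $h_n\le c$. With probability tending to one all these steps have $h_n\le c$, so we may assume that only seeds create plus spins with no plus neighbor. By Eq. (12), the expected number of seeds at a site is $\lesssim e^{-qK}$.

**Step 1: most seeds are harmless.** The *droplet* of a seed is the process started from its plus spin with all other seeds suppressed. The seed is *tame* if its droplet stays within distance $K$ of it until $t_*$. We claim that

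$$\mathbb E[\text{number of non-tame seeds at a site}]\lesssim e^{-(q+2\rho)K}.\tag{14}$$

Only $\rho>0$ needs proof. Fix $0<\rho'<\rho$ and $\alpha$ with $I(0)+\rho'<\alpha<g$. Follow the droplet until the bounding rectangle of all sites it has visited reaches semiperimeter $2\rho'\lambda$, as it must if the seed is not tame. Let $\Gamma$ be the box of radius $K$ around the seed.

Call a step *active* if some ring in $\Gamma$ has $u<p(h_n-2)$. In an inactive step, neither the visited rectangle nor the bounding rectangle of the current plus spins can grow. By Eq. (12), $\mathbb E\,p(h_1-2)\lesssim e^{-gK}$. Since $Z_4$ depends only on ring times, Lemma 1 gives

$$\mathbb E[\mathbf 1_{\rm active}\,\lambda^{Z_4}]\lesssim e^{-gK}.$$

In any step, the visited semiperimeter increases by at most $Z_4$. To see this, assign to each newly visited site outside the old rectangle a neighbor that was plus when it first flipped. The ancestral lines of four extreme sites split into at most four disjoint chronological paths. Adding their sites one at a time raises the semiperimeter by at most one per site.

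The current bounding rectangle has an end row or column of $R'\le\rho'\lambda$ sites. Suppose that $h_n\le0$ and that these sites ring exactly once each, in order, with $u>1/2$. Each then has at most two plus neighbors when it rings, so in an inactive step the row is erased. Given the past, this event has probability at least

$$\mathbb P(h_1\le0)\,\frac{(2e)^{-R'}}{R'!}\gtrsim e^{-[I(0)+\rho']K}.$$

At most $K$ erasures kill the droplet. Its survival through $e^{\alpha K}$ consecutive inactive steps is therefore negligible.

Outside a negligible event, a non-tame seed thus requires a chain of steps with gaps at most $e^{\alpha K}+1$. The first step contains the seed, the others are active, and their values of $Z_4$ sum to at least $2\rho'\lambda-2$. Different steps are independent, so Markov's inequality and Lemma 1 bound the expected number of such chains by

$$\lambda^{2-2\rho'\lambda}\,e^{-qK+o(K)}\sum_{i\ge0}\left(e^{(\alpha-g)K+o(K)}\right)^i\lesssim e^{-(q+2\rho')K}.$$

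Letting $\rho'\uparrow\rho$ proves Eq. (14).

**Step 2: counting seeds.** Call a site *dangerous* if it carries a non-tame seed, or a seed with another seed within distance $3K$. Apply Markov's inequality and use $q>2\rho$. For a set of fields of probability tending to one, and conditionally on the fields:

- the mean number of seeds per site is at most $e^{-(q-\epsilon)K}$;
- a site is dangerous with probability at most $e^{-(q+2\rho-\epsilon)K}$.

Given the fields, sites more than $6K$ apart are dangerous independently.

Take a box of side $\ell=e^{(a-v+3\epsilon)K}$. By Eq. (13), its expected number of dangerous sites is exponentially small. Among any $K^4$ sites, $K$ are mutually more than $6K$ apart. Hence, outside a negligible event, the box has at most $K^4$ dangerous sites. Its number of seeds is Poisson with mean at most $e^{2\rho K}$, so outside a negligible event it is at most $e^{(a-v)K}$.

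**Step 3: fronts are slow.** Let $w=e^{(v-\epsilon)K}$ if $v>0$, and $w=1$ otherwise. We claim that, outside a negligible event and with seeds suppressed, a rectangle held at plus spreads by at most $K^2$ in $w$ steps. For $w=1$ this follows from Eq. (4).

For $v>0$, measure heights from one side of the rectangle, and consider the first site $z$ at height $K^2+1$ to become plus. By monotonicity, $z$ also becomes plus in the slab of that height with plus boundary below and minus boundary above. By Eq. (4), we may restrict the slab to a strip $S$ of width $2Kw+1$ centered on $z$, with minus boundary at its ends.

In $S$, the maximal height of a plus spin increases only in steps containing a ring with $u<p(h_n-2)$, and by less than $K$ in each. Such steps occur independently. By Eq. (12), each has probability at most

$$\mathbb P(h_1>c_1)+|S|\,\mathbb E[p(h_1-2);\,h_1\le c_1]\lesssim e^{-vK}+w\,e^{-2vK}\lesssim e^{-vK}.$$

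The probability of $K$ such steps among $w$ is at most $(e^{-\epsilon K+o(K)})^K$, which is negligible. This proves the claim.

**Step 4: covering the plus spins.** In the box of side $\ell$ with minus boundary, place a unit rectangle on each dangerous site at time zero. Surround every other seed by a *cell* of radius $K$. These cells are mutually more than $K$ apart.

Divide time into windows of $w$ steps. At the start of a window, whenever a rectangle is within distance $2K^2+3$ of another rectangle or of a cell, replace the two by their bounding rectangle. Repeat until no such pair remains. At the end of the window, enlarge every rectangle by $K^2$ on each side.

During a window, no site has neighbors in two different sets among the enlarged rectangles and the remaining cells. By Step 3 and tameness, these sets therefore contain all plus spins.

Each merger adds $O(K^2)$ to the total semiperimeter of the rectangles, and there are no more mergers than seeds. Each window adds at most $4K^6$. The total semiperimeter at time $t_*$ is thus

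$$\lesssim e^{(a-v)K}+t_*/w\lesssim e^{(a-v+\epsilon)K},$$

which is $o(\ell)$. The cells have total area $o(\ell^2)$. Lemma 2 gives $\mathbb P(\tau>e^{aK})\to1$. ∎

### D. Barrier escape times: upper bound

Fix $a>V$ close enough to $V$ that $c=H+2\sqrt a$ lies in $(2,4)$, and put $q=q(a)$. By Eqs. (8) and (11), we can choose $\epsilon>0$ with

$$q/2+\rho+v+5\epsilon<a,\qquad v+g+2\epsilon<a,\qquad g+\epsilon<1.\tag{15}$$

We show that, given $h_1\ge c$, the origin is plus at time $e^{aK}$ with probability tending to one.

This suffices. It implies that $M_n\ge0$ at that time with conditional probability at least $1/2$. By monotonicity we may wait for a step with $h_n\ge c$, restart from all minus just before it, and repeat after each failure. Hence

$$\langle\tau\rangle\le2\left[\frac1{\mathbb P(h_1\ge c)}+e^{aK}\right]\lesssim e^{aK}.\tag{16}$$

**Notation.** Choose $\eta\in(0,H)$ with $I(\eta)>I(0)-\epsilon$. A step is *bad* if $h_n<\eta$ and *good* otherwise. A ring is *faulty* if $u\ge p(\eta)$. Bad steps and faulty rings both have exponentially small probability. In a good step, a non-faulty ring with two or more plus neighbors gives plus.

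We use *small* squares of side $R$ and *large* squares of side $b$, where

$$R=(\rho+3\epsilon)\lambda,\qquad b=e^{K/\sqrt{\ln K}}.$$

A run of $b^3$ steps is *calm* for a region if three conditions hold: all its steps are good, the region has no faulty ring, and each site of the region rings in every $b$ consecutive steps. In a calm run, a plus set stays plus if each of its sites has two neighbors in the set. Moreover, up to $b^2$ further sites join it, if they can be ordered so that each has two neighbors already present.

A *window* now means $b^4$ consecutive steps. For each $A$ there is a constant $k$ with the following property. Except with probability $e^{-AK}$, a given window contains at most $k$ bad steps, at most $k$ faulty rings in a given square of side $3b$, and two consecutive calm runs for that square. We take $A$ large enough to assume this at all relevant places and times.

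Call a square *occupied* once it has been full at an integer time.

**Step 1: occupied squares repair themselves.**

**Lemma 3.** With probability tending to one, an occupied square is full at the end of every later run that is calm for it. This holds simultaneously for

(i) all large squares within distance $e^{aK}$ of the origin, until time $e^{aK}$;

(ii) any prescribed $O(b^2)$ small squares, until time $e^{(g+\epsilon)K}$.

*Proof.* It suffices to show that a full square retains two adjacent full columns and two adjacent full rows throughout the next window. Any calm run in the window then refills the square from this cross. Every window contains a calm run, so the argument iterates. By symmetry we treat only columns.

(i) Since $a<4$, with probability tending to one $h_n\ge H-4$ throughout. A non-faulty ring with four plus neighbors then gives plus. By Lemma 1, we may also assume that no step has a chronological path of $j=(A+1)\lambda$ sites in the square.

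Some band of $b/(2k+2)$ consecutive columns has no faulty ring during the window. A full rectangle in this band is preserved in good steps and loses at most $j$ layers in a bad step. So the core of the band, at distance more than $kj$ from its boundary, stays plus.

Consider disjoint pairs of adjacent columns passing through the core. A pair stays full if its $4kj$ end sites do not ring in any bad step. Given the fields, this happens independently for different pairs, with probability at least $e^{-4k^2j}=e^{-O(\lambda)}$. There are of order $b$ pairs, and $\ln b\gg\lambda$. The event that all pairs fail in some band of this width is therefore negligible.

(ii) Since $g+\epsilon<1$, with probability tending to one $h_n\ge H-2$ throughout. A non-faulty ring with three or more plus neighbors then gives plus.

Delete the columns containing faulty rings. This leaves at most $k+1$ full rectangles. Those of width at least two are preserved in good steps.

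In a bad step, a spin of such a rectangle turns minus only if it has two minus neighbors. Unless it is a corner, one of these lies in the rectangle and turned minus earlier in the step. Choosing one such parent for each site gives a forest rooted at the corners. The affected columns therefore lie at the two ends of the rectangle, and their number is at most the total length of two disjoint chronological paths.

After each bad step, delete the affected columns. Discard any rectangle of width one. A rectangle of width at least two survives unless the values of $Z_{2k+2}$ over the bad steps sum to at least $R-2k-1$. By Markov's inequality and Lemma 1, this has probability at most

$$\frac{\left(1+\mathbb P(h_1<\eta)\,\mathbb E\lambda^{Z_{2k+2}}\right)^{b^4}-1}{\lambda^{R-2k-1}-1}\lesssim e^{-[I(\eta)+\rho+3\epsilon]K}\le e^{-(g+2\epsilon)K},$$

where we used $I(0)+\rho\ge g$. A union bound over the squares and starting times completes the proof. ∎

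**Step 2: occupation spreads.** Let $B$ be a small or large square, and let $e,e'$ be perpendicular unit vectors.

If $B+e$ and $B+e'$ are occupied, then $B$ is occupied one window later. Indeed, after one calm run both translates are full. They cover $B$ except for one corner, which has two plus neighbors and is filled in the next calm run.

A *birth* for $(B,e)$ at step $n$ is the following event.

- The runs immediately before and after step $n$ are calm for $B\cup(B+e)$.
- We have $h_n\ge H$, and $B$ has no faulty ring in step $n$.
- Two specified adjacent sites of $(B+e)\setminus B$ ring exactly once each in step $n$, in order. The first has $u<p(h_n-2)$ and the second has $u<1/2$.

If $B$ was already occupied before the first run, these two sites become plus and support each other. The second run then fills $B+e$.

Condition on fields for which $h_n\ge H$ and both runs consist of good steps. A birth then has probability at least a constant times $p(h_n-2)$, and births for squares more than $3b$ apart are independent. Births in disjoint time slots of $2b^3+1$ steps are independent even without conditioning. Outside a negligible event, this gives two facts.

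1. Each $(B,e)$ has a birth in every interval of $e^{(g+\epsilon/2)K}$ steps. Indeed, taking $h_n\ge\max(2,H)$ shows that each slot has a birth with probability $\gtrsim e^{-gK}$.
2. Put $m_0=e^{(v+\epsilon)K}$. Each line of $m_0$ consecutive translates of $B$, perpendicular to $e$, has a birth in every interval of $m_0$ steps. Indeed, $h_n\ge c_1$ has probability $\gtrsim e^{-vK}$. In such a step each of $m_0/(5b)$ separated squares has a birth with probability $\gtrsim e^{-vK}$, so at least one does with probability tending to one.

Now suppose that the occupied translates $B+z$ include a rectangle of positions $z$. Births, followed by lateral spreading, add a layer to a side of length $m$ in a time

$$\lesssim e^{(g+\epsilon/2)K}+m\quad\text{for any }m,\qquad \lesssim m_0\quad\text{for }m\ge m_0.\tag{17}$$

**Step 3: the first burst creates a droplet.** In a small square, take the left column and the bottom row, and complete each free end to a $2\times2$ block. This set is a self-avoiding path of $2R+3$ sites, and each site has at least two neighbors in the set.

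Require these sites to ring exactly once each in step 1, in order. Require $u<p(c-4)$ for the first and $u<1/2$ for the others. Since $h_1\ge c>2$, all of them become plus. The probability of this event is

$$p(c-4)\,\frac{2\,(2e)^{-(2R+3)}}{(2R+3)!}\gtrsim e^{-(q+2\rho+6\epsilon)K}.$$

With probability tending to one, it occurs in one of the disjoint small squares within distance $\ell=e^{(q/2+\rho+4\epsilon)K}$ of the origin. Choose one such square. The later fields and rings are independent of this choice. With probability tending to one the next run is calm for the square and fills it.

**Step 4: the droplet reaches the origin.** By Eq. (17) and Lemma 3(ii), occupied small squares cover a large square well within $e^{(g+\epsilon)K}$ steps. They are all full after a common calm run, so the large square becomes occupied.

By Eq. (17), Lemma 3(i) and $v\le g$, the occupied large squares form an array of side $m_0$ after a further time $\lesssim e^{(v+g+2\epsilon)K}$. They reach the origin after a further time

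$$\lesssim\ell\,m_0=e^{(q/2+\rho+v+5\epsilon)K}.$$

By Eq. (15), the total time is $o(e^{aK})$. With probability tending to one, the run ending at time $e^{aK}$ is calm for an occupied square containing the origin. The origin is then plus, which proves Eq. (16).

Letting $a\downarrow V$ here and $a\uparrow V$ in Sec. III C gives $D\ln\langle\tau\rangle\to V$. Convergence in probability follows from Sec. III C, Eq. (16) and Markov's inequality. Theorem 2 is proved. ∎

## IV. Conclusions

We have replaced the three-parameter fit of Ref. [5] by an exact weak-noise barrier for the same lattice model. Without a favorable bias, the barrier is $(4-H)^2/4$ whenever $T\ln(1/D)\to0$. With a favorable bias and $T\le D/2$, it is given by Eq. (7). Its first-order expansion explains the empirical form (1) and fixes both $\Delta V$ and $D_1$.

The result also quantifies how noise, temperature and bias cooperate. A rare field fluctuation, helped by thermal activation, creates sparse droplets. The bias lets a few of them survive, and later fluctuations make them grow. Against the bias the droplets are erased, so backflow retains its zero-temperature barrier.

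The theorems take $L\to\infty$ first and then $D\to0$ at fixed $H$. They do not cover the positive temperatures simulated in Ref. [5], and they do not determine the prefactor $\tau_0$ at $T>0$. The barrier for $H>0$ and $T>D/2$, the barrier at fixed temperature and zero bias, and the crossover when $H$ vanishes together with $D$ remain open.
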